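# Robust Implementation with a Balanced Budget Is Undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bergemann and Morris (2005) ask which social choice rules can be implemented on every type space. In quasi-linear environments with a balanced budget, they show that ex post implementability is the exact criterion for two individuals but not for three. We prove that, for three individuals, no algorithm can answer the question. The result holds for *efficiency* and *budget balance*, with or without *individual rationality*. It holds with private values, a unique efficient alternative at every profile, and fixed finite numbers of alternatives and payoff types. We also characterize robust implementability for all rules with compact and convex values by an explicit sequence of finite programs. The $K$th program determines the worst-case incentive violation up to an error of order $1/K$. For efficient, individually rational, and balanced outcomes, this violation can therefore be computed to any precision, although whether it is zero cannot be decided.

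## 1 Introduction

An efficient public decision generally cannot be implemented in dominant strategies with transfers that sum to zero (Green and Laffont, 1979; Walker, 1980). Bayesian mechanisms can balance the budget, but they rely on assumptions about beliefs (Arrow, 1979; d'Aspremont and Gérard-Varet, 1979). A designer who knows the possible valuations may therefore ask whether an efficient and balanced mechanism exists *whatever* the individuals believe about one another.

This is the leading case of the general question posed by Bergemann and Morris (2005): when is a social choice rule implementable on all type spaces? We call such a rule *robustly implementable*. In a finite environment, robust implementability lies between two properties that are easy to check. It is implied by ex post implementability, which means dominant-strategy implementability when values are private. It implies Bayesian implementability on any one finite type space. Each of these two properties amounts to a finite system of linear inequalities.

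Bergemann and Morris show that robust and ex post implementability coincide in *separable* environments, which include quasi-linear environments with unrestricted transfers. Budget balance destroys separability. For a given decision rule with balanced transfers, they recover the equivalence when there are two individuals or when everyone has at most two payoff types. They also give a three-person example in which it fails. To our knowledge, no exact test has been available for three or more individuals.

We show that no such test exists, and we give an infinite sequence of tests that takes its place.

### 1.1 Main results

Theorem 1 concerns public decisions with three individuals, private values, and a status quo. The input is a finite table of rational valuations. Both of the following questions are undecidable:

(i) Is there an efficient and budget-balanced incentive-compatible mechanism on every type space?

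(ii) Is there such a mechanism that is also ex post individually rational on every type space?

The answers in our instances do not depend on how broadly "every type space" is read. In a positive instance, one mechanism with bounded transfers works on all type spaces, finite or infinite. In a negative instance, implementation fails on a finite type space with full-support beliefs, even if transfers are unbounded. As in the question of Bergemann and Morris, beliefs need not come from a common prior.

It follows that the size of the type spaces a designer must examine has no computable bound. Exact balance is essential: if the designer may keep a surplus, question (ii) reduces to a linear program in these environments.

Theorem 2 applies to any number of individuals, to interdependent values, and to any rule with compact and convex values. It shows that robust implementability is equivalent to the exact solvability of a sequence of finite programs, and it bounds the error from stopping at the $K$th one. By Theorem 1, no computable stopping point removes this error.

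### 1.2 Related literature

Balanced Bayesian mechanisms for given beliefs are studied by d'Aspremont, Crémer, and Gérard-Varet (2004) and Kosenok and Severinov (2008), among others. A recurring obstacle in that literature is a misreport whose statistical effect could have been caused by any of the individuals; see also Rahman and Obara (2010). Our impossibility argument uses this obstacle.

Yamashita (2015b) shows, under conditions that include private values, that Bayesian implementation on arbitrary type spaces is equivalent to implementation in undominated strategies. This equivalence does not provide a test, since it quantifies over mechanisms of unbounded size. Carroll (2014) shows that undominated-strategy implementation can require arbitrarily many strategies. Yamashita (2015a) derives necessary conditions from chains of strategies in which each dominates its predecessor. The constraints in Theorem 2 are of that kind, and we add a quantitative converse. Bergemann and Morris (2005) discuss mechanisms in which a truthful report is accompanied by a supplementary message. Our mechanism in Section 3 has this form, and it is close to the strategically simple mechanisms of Börgers and Li (2019).

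We reduce from the emptiness problem for probabilistic automata, proved undecidable by Nasu and Honda (1969). We use a version with fixed transition matrices due to Rote (2024). Restarting an automaton to turn one accepted word into a recurring gain is a known device (Blondel and Tsitsiklis, 2000; Madani, Hanks, and Condon, 2003). Our contribution is to simulate the automaton using only incentive constraints, efficiency, and budget balance.

Section 2 presents the model. Section 3 gives the undecidability result and Section 4 the characterization. Section 5 concludes. Appendices A–D contain the proofs omitted from the text.

## 2 The model

### 2.1 Preliminaries

Let $I=\{1,\dots,n\}$ be the set of *individuals* and $A$ a finite set of *alternatives*, including a *status quo* $\phi$. Individual $i$ has a finite set $\Theta_i$ of *payoff types*. Payoff type $\theta_i$ values alternative $a$ at $v_i(a;\theta_i)$, with $v_i(\phi;\theta_i)=0$. These data form an *environment*. In statements about algorithms, all valuations are rational. We write $\Theta=\prod_i\Theta_i$.

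An *outcome* is a pair $x=(\alpha,p)\in X=\Delta(A)\times\mathbb R^n$, consisting of a lottery and the transfers received. Utility is
$$u_i(x;\theta)=\sum_{a\in A}\alpha(a)v_i(a;\theta_i)+p_i .$$
We consider four requirements on an outcome at a profile $\theta$.

**Efficiency.** Every alternative in the support of $\alpha$ maximizes $\sum_i v_i(\cdot\,;\theta_i)$.

**Individual rationality.** $u_i(x;\theta)\ge0$ for each $i$.

**Budget balance.** $\sum_i p_i=0$.

**Budget feasibility.** $\sum_i p_i\le0$.

A *social choice rule* $F$ assigns a nonempty set $F(\theta)\subseteq X$ to each $\theta$. Let $F^B(\theta)$ be the set of efficient and budget-balanced outcomes. Let $F^{BR}(\theta)$ be the subset of those that are also individually rational.

### 2.2 Robust implementation

A *type space* $T$ gives each individual a nonempty finite or countable set $T_i$, a map $\hat\theta_i:T_i\to\Theta_i$, and beliefs $\pi_i(\cdot\mid t_i)\in\Delta(T_{-i})$. We also write $T$ for $\prod_iT_i$.

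**Definition 1.** A rule $F$ is *implementable on $T$* if there is $f:T\to X$ such that $f(t)\in F(\hat\theta(t))$ for all $t$ and
$$\sum_{t_{-i}}\pi_i(t_{-i}\mid t_i)\Big[u_i\big(f(t_i',t_{-i});\hat\theta(t)\big)-u_i\big(f(t);\hat\theta(t)\big)\Big]\le0 \tag{1}$$
for all $i$, $t_i$, and $t_i'$. It is *robustly implementable* if it is implementable on every finite type space.

A *mechanism for $F$* consists of message sets $S_i$, surjections $\vartheta_i:S_i\to\Theta_i$, and an outcome function $g$ with $g(m)\in F(\vartheta(m))$ for every message profile $m$. A message $m_i$ is *truthful* for $\theta_i$ if $\vartheta_i(m_i)=\theta_i$.

**Definition 2.** A mechanism is *belief-free* if every payoff type has a truthful best response to every belief about the other individuals' messages.

A belief-free mechanism with $S_i=\Theta_i$ and $\vartheta_i$ the identity is a dominant-strategy mechanism. With larger message sets, the choice among truthful messages may depend on beliefs.

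The next observation records a case in which robust implementability is easy to check. Its proof adapts the separability argument of Bergemann and Morris.

**Observation 1.** *Suppose that the efficient alternative is unique at every profile. The rule selecting all efficient, individually rational, and budget-feasible outcomes is robustly implementable if and only if it has a dominant-strategy mechanism.*

*Proof.* Sufficiency is immediate. For necessity, let $T_i=\Theta_i\times\Theta$. Type $(\theta_i,\psi)$ has payoff type $\theta_i$ and is certain that each $j\ne i$ has type $(\psi_j,\psi)$. Take an implementing $f$, and let $p_i^\psi(\theta_i)$ be $i$'s transfer at this type profile. The schedule $p_i^\psi$ is incentive compatible and individually rational against $\psi_{-i}$.

For a fixed decision rule, pointwise minima preserve both properties. Hence
$$p_i^*(\theta)=\min\{p_i^\psi(\theta_i):\psi_{-i}=\theta_{-i}\}$$
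defines an individually rational dominant-strategy mechanism. Finally, $\sum_ip_i^*(\theta)\le\sum_ip_i^\theta(\theta_i)\le0$, because the transfers in the second sum are all paid at one type profile. ∎

## 3 Efficiency and budget balance

We associate an environment with each instance of an undecidable problem.

A *coin automaton* $\mathcal A$ has states $Q=\{1,\dots,N\}$, a finite alphabet $\Sigma$, and maps $\delta^0_\sigma,\delta^1_\sigma:Q\to Q$ for each letter $\sigma$. It starts in state 1. On reading $\sigma$, it applies one of the two maps, chosen by a fair coin. Its transition matrices act on $\xi\in\mathbb R^Q$ by
$$(P_\sigma\xi)(j)=\tfrac12\,\xi(\delta^0_\sigma j)+\tfrac12\,\xi(\delta^1_\sigma j).$$
For a possibly empty word $w=\sigma_1\cdots\sigma_m$, put $P_w=P_{\sigma_1}\cdots P_{\sigma_m}$. Given *rewards* $r\in[-1,1]^Q$, the *value* of $w$ is the expected terminal reward
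$$\operatorname{val}(w)=(P_wr)(1).$$
We also use a *reset letter* $\#\notin\Sigma$, for which both maps send every state to 1. Words never contain $\#$.

### 3.1 Automaton environments

**Registers and instructions.** Let $d=2N+4$, and call the elements of $\mathbb Z_d$ *registers*. There are four work registers $0,1,2,3$. Each state $j$ has a main register $[j]=3+j$ and a buffer register $[j]'=3+N+j$.

There are three kinds of *instruction*. Each has a vector $D\in\mathbb R^{\mathbb Z_d}$, a set of *cleared* registers, and a set $E\subset\mathbb Z_d$. Intervals in the table are read cyclically.

| Instruction | $D$ | Cleared | $E$ |
|---|---|---|---|
| $\mathrm{move}(b,b')$, $b\ne b'$ | $\mathbf 1_b-\mathbf 1_{b'}$ | $b$ | $\{b',b'+1,\dots,b-1\}$ |
| $\mathrm{split}$ | $\mathbf 1_0-\mathbf 1_2$ | none | $\{2,\dots,d-1\}$ |
| $\mathrm{pair}$ | $\mathbf 1_0+\mathbf 1_2-\mathbf 1_1-\mathbf 1_3$ | $0,2$ | $\{1\}\cup\{3,\dots,d-1\}$ |

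In each case, $E$ is a nonempty proper subset of $\mathbb Z_d$, and
$$D(s)=\mathbf 1[s-1\in E]-\mathbf 1[s\in E]. \tag{2}$$

For each $\sigma\in\Sigma\cup\{\#\}$, *block $\sigma$* is the following list of $6N$ instructions. First, for $j=1,\dots,N$ in turn, it lists the group
$$\mathrm{move}([j],0),\quad \mathrm{split},\quad \mathrm{pair},\quad \mathrm{move}(1,[\delta^0_\sigma j]'),\quad \mathrm{move}(3,[\delta^1_\sigma j]').$$
It then lists $\mathrm{move}([j]',[j])$ for $j=1,\dots,N$. Let $B_1$ be the set of all $6N(|\Sigma|+1)$ *positions* in these blocks. Write $D_k$ and $E_k$ for the data of the instruction at position $k$.

**Links.** Let $B_2=B_3=\mathbb Z_d$. A *base profile* $e=(k,e_2,e_3)\in B_1\times B_2\times B_3$ has register $s=e_2-e_3$. A *base $i$-link* from $e$ changes only coordinate $i$ and carries a *gain*. The base links are as follows.

- **(L1)** If $k$ is not last in its block and does not clear $s$, a 1-link replaces $k$ by the next position.
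- **(L2)** If $k$ is last in its block and $s=[j]$, then for each $\sigma\in\Sigma\cup\{\#\}$ a 1-link replaces $k$ by the first position of block $\sigma$.
- **(L3)** If $s\in E_k$, a 2-link replaces $e_2$ by $e_2+1$.
- **(L4)** If $s-1\notin E_k$, a 3-link replaces $e_3$ by $e_3+1$.

The gain is $r(j)$ in (L2) when $\sigma=\#$. All other gains are zero.

The payoff types are $\Theta_i=B_i\times\{0,1\}$. Call $(e_i,0)$ *regular* and $(e_i,1)$ a *relay*. Each $\theta\in\Theta$ has a base profile, obtained by dropping the second components. An *$i$-link* in $\Theta$ changes only $i$'s payoff type, and exists only when the other two payoff types are regular. There are two kinds:

- **(a)** from $(e_i,0)$ to $(e_i',1)$, whenever there is a base $i$-link from $e$ to $(e_i',e_{-i})$, with the same gain;
- **(b)** from $(e_i,1)$ to $(e_i,0)$, with gain zero.

Links will be the only misreports that are not heavily penalized. Relays serve only to make the intended alternative efficient.

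**Valuations.** For each $i$, the $i$-links form no directed cycle (Lemma 2 in Appendix A). Let $H_i(\theta)$ be twice the largest number of links in a path of $i$-links starting at $\theta$. Put
$$L=\max_{i,\theta}H_i(\theta),\qquad \bar h=2L+2d+2,\qquad M=3\bar h+2.$$
If $\theta$ contains two or more relays, set $h_i(\theta)=\bar h$. Otherwise set
$$h_i(\theta)=L+2d+1+\tfrac12\Big(\sum_{j\ne i}H_j(\theta)-H_i(\theta)\Big),$$
which lies in $[2d+1,\bar h)$. Define
$$G_i(\theta_i,\theta')=\begin{cases}0&\text{if }\theta_i=\theta_i',\\ \text{the gain of the link}&\text{if there is an $i$-link from }(\theta_i,\theta'_{-i})\text{ to }\theta',\\ -M&\text{otherwise.}\end{cases}$$

**Definition 3.** The *automaton environment* $\mathcal E(\mathcal A,r)$ has three individuals, the payoff types above, alternatives $A=\{\phi\}\cup\{a_\theta:\theta\in\Theta\}$, and valuations
$$v_i(a_{\theta'};\theta_i)=h_i(\theta_i,\theta'_{-i})+G_i(\theta_i,\theta'). \tag{3}$$

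Lemma 3 in Appendix A shows that $a_\theta$ is the unique efficient alternative at $\theta$. The first term in (3) does not depend on $i$'s report $\theta_i'$. Thus, under the efficient decision rule, $G_i$ is the benefit of a misreport before transfers.

### 3.2 An implementing mechanism

Let
$$\Xi=\{\xi\in[-1,1]^Q:(P_w\xi)(1)\le0\text{ for every word }w\}.$$
This set is compact and contains $0$. It satisfies $P_\sigma\Xi\subseteq\Xi$ for each $\sigma\in\Sigma$. It contains $r$ exactly when no word has positive value.

For $\xi\in\Xi$ and a position $k$, we define $z_1^{k,\xi}\in[-1,1]^{\mathbb Z_d}$ by working backward through the block of $k$. Begin with the vector $z$ that equals $\xi(j)$ at each $[j]$ and zero elsewhere. Process the instructions from last to first:

- at $\mathrm{move}(b,b')$, replace $z(b)$ by $z(b')$;
- at $\mathrm{pair}$, replace both $z(0)$ and $z(2)$ by $\frac12(z(1)+z(3))$;
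- at $\mathrm{split}$, change nothing.

Let $z_1^{k,\xi}$ be the vector just after position $k$ has been processed. Suppressing superscripts, define $z_2$ and $z_3$ by $z_2(0)=0$ and
$$z_2(s+1)-z_2(s)=\begin{cases}0&\text{if }s\in E_k,\\ z_1(s)-z_1(s+1)&\text{if }s\notin E_k,\end{cases}\qquad z_3=-z_1-z_2. \tag{4}$$
Appendix B verifies that (4) is consistent around $\mathbb Z_d$.

In the mechanism $\Gamma$, each individual reports a payoff type, and individual 1 also chooses $\xi\in\Xi$. Suppose that the reported profile is $\theta$, with base profile $(k,e_2,e_3)$. Then $\Gamma$ selects $a_\theta$ and pays $z_i^{k,\xi}(e_2-e_3)$ to individual $i$.

**Proposition 1.** *$\Gamma$ is a mechanism for $F^{BR}$ in which truthful reporting is dominant for individuals 2 and 3. If no word has positive value, then $\Gamma$ is belief-free.*

### 3.3 Undecidability

**Theorem 1.** *The following hold.*

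*(i) If no word has positive value, then in $\mathcal E(\mathcal A,r)$ both $F^{BR}$ and $F^B$ are implementable on every type space.*

*(ii) If some word has positive value, then $\mathcal E(\mathcal A,r)$ has a finite type space with full-support beliefs on which neither rule is implementable.*

*(iii) Robust implementability of $F^B$ is undecidable, and so is that of $F^{BR}$. This remains true for three individuals, fixed finite sets $A,\Theta_1,\Theta_2,\Theta_3$, and valuations with a unique efficient alternative at every profile.*

For $F^B$ with unique efficient alternatives, three is the smallest number of individuals for which (iii) can hold, by the two-person equivalence of Bergemann and Morris. Because the sets in (iii) are fixed, the theorem also rules out criteria that vary with the size of the environment. At this one size, no finite logical combination of polynomial inequalities with rational coefficients in the valuations characterizes robust implementability.

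The theorem also limits what small type spaces and finite mechanisms can accomplish.

**Corollary 1.** *Consider three-person environments.*

*(i) For either rule, the number of types needed to refute robust implementability is not bounded by any computable function of the environment.*

*(ii) In some environment, $F^{BR}$ has a belief-free mechanism, but not even $F^B$ has a belief-free mechanism with finitely many messages.*

### 3.4 Intuition for Theorem 1

Regard the belief of individual 1 as a distribution over registers. Suppose that her types are arranged in a cycle and that each imitates the next. At a type with position $k$, the effect on the distribution of reports is the difference between two consecutive beliefs.

If this difference is a nonnegative multiple of $D_k$, the other individuals can reproduce it. By (2), individual 2 can do so by shifting the register forward along $E_k$. Individual 3 can do so by shifting it backward along the complement. Balanced transfers cannot penalize all three individuals for the same change in reports.

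The instructions therefore describe the changes of belief for which no one can be blamed. A move carries probability from one register to another. A split divides it in two. The following pair must carry both parts away in equal amounts, so the division must be even. A block thus performs one step of the automaton.

A sequence of blocks spells a word, and the reset block closes the cycle while paying individual 1 the value of that word. If this value is positive, no balanced transfers deter all three misreports. If no word has positive value, the message $\xi$ lets her choose a continuation reward for each state. Under $\Gamma$, a suitable choice of $\xi$ then gives her at least what any misreport would.

## 4 Rules with compact and convex values

In this section, $X$ is any convex subset of a Euclidean space. Each $u_i(\cdot\,;\theta)$ is affine and may depend on the whole profile $\theta$. The sets $\Theta_i$ remain finite, and each $F(\theta)$ is nonempty, compact, and convex. The rule $F^{BR}$ is an example, since individual rationality and budget balance together bound the transfers.

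Let $R$ be the largest value of $u_i(x;\theta)-u_i(x';\theta)$ over all $i$, all $\theta$, and all $x,x'\in\bigcup_\psi F(\psi)$. Let $\varepsilon(T)$ be the smallest $\varepsilon\ge0$ for which Definition 1 can be met with $\varepsilon$ on the right side of (1). The minimum exists because $\prod_tF(\hat\theta(t))$ is compact and each constraint is continuous in the product topology. The *worst-case incentive violation* is
$$\varepsilon^*=\sup\{\varepsilon(T):T\text{ finite}\}.$$

### 4.1 Chain programs and a family of mechanisms

A *chain* for individual $i$ is a nonempty finite sequence $c_i$ of elements of $\Theta_i$. Its *head* $\vartheta_i(c_i)$ is its first entry, and its *tail* $c_i^-$ is the rest. Let $C_i^K$ be the set of chains of length at most $K$.

**Definition 4.** The *$K$th chain program* minimizes $\varepsilon\ge0$ over functions $y:\prod_iC_i^K\to X$, subject to $y(c)\in F(\vartheta(c))$ for all $c$ and
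$$u_i\big(y(c_i^-,c_{-i});\vartheta(c)\big)-u_i\big(y(c);\vartheta(c)\big)\le\varepsilon \tag{5}$$
whenever $c_i$ has length at least two. Its value is denoted by $\varepsilon_K$.

When the sets $F(\theta)$ are polytopes, this is a linear program.

An optimal $y$ defines a finite mechanism $\Gamma^K$. Each individual reports a chain $m_i\in\Theta_i^K$, which is truthful if its head is her payoff type. The outcome is
$$g(m)=K^{-n}\sum_{k_1,\dots,k_n=1}^K y(m_1|k_1,\dots,m_n|k_n),$$
where $m_i|k$ denotes the first $k$ entries of $m_i$. By convexity, $g(m)\in F(\vartheta(m))$.

**Proposition 2.** *On every type space, $\Gamma^K$ has a mixed strategy profile that uses only truthful messages and from which no type can gain more than $\varepsilon_K+R/K$ by deviating.*

### 4.2 Characterization

**Theorem 2.** *Let $F$ have nonempty, compact, and convex values.*

*(i) For every $K$, we have $\varepsilon_K\le\varepsilon^*\le\varepsilon_K+R/K$.*

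*(ii) $F$ is robustly implementable if and only if $\varepsilon_K=0$ for every $K$. In that case, it is also implementable on every countable type space.*

The lower bound in (i) comes from reading the multipliers of the chain program as beliefs. For the upper bound, an individual who is tempted to send a chain can instead place her true payoff type in front of it. By (5), this is nearly as good at all truncation lengths but one.

**Corollary 2.** *For $F^{BR}$, the number $\varepsilon^*$ can be computed to any prescribed precision, but it is undecidable whether $\varepsilon^*=0$. In particular, no computable choice of $K$ makes the $K$th chain program an exact test.*

## 5 Conclusion

With three individuals and a balanced budget, robust implementability has no effective test, even for efficient decisions with private values. For rules with compact and convex values, the chain programs give an exact infinite criterion and finite approximations with a known error.

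Two questions remain. The type spaces in Theorem 1(ii) are not constructed from a common prior, so we do not determine whether implementability on all common-prior type spaces is decidable. Our environments also have many alternatives, although their number is fixed. An effective test may exist in more structured problems, such as the provision of a single public project.

# Appendix: Omitted proofs

## A Preliminaries: automata and efficiency

We use the following result.

**Fact** (Rote, 2024, Theorem 4(b)). *There are 52 fixed stochastic matrices of size $11\times11$ and a fixed starting distribution $\rho$, all with entries that are multiples of $2^{-45}$, for which the following problem is undecidable. Given $\beta\in[0,1]^{11}$ with dyadic rational entries, is there a product $M_1\cdots M_m$ of these matrices with $\rho^{\top}M_1\cdots M_m\beta>1/4$?*

**Lemma 1.** *There is a fixed coin automaton for which it is undecidable, given rational $r\in[-1,1]^Q$, whether some word has positive value.*

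*Proof.* Take one letter for each matrix. The automaton reads its input in groups of 45 letters. Within a group, it remembers the first letter and the coin tosses so far.

At the end of the first group, it uses the 45 tosses to draw one of the 11 original states from $\rho$. At the end of each later group, it uses them to make a transition according to the matrix named by the group's first letter. This requires finitely many states, and the construction does not depend on $\beta$.

Assign reward $\beta(j)-1/4$ when a group has just ended in original state $j$, and reward zero otherwise. (To exclude the empty product, use separate states with reward zero at the end of the first group.) The values of words are then zero and the numbers $\rho^{\top}M_1\cdots M_m\beta-1/4$. ∎

**Lemma 2.** *For each $i$, the $i$-links form no directed cycle.*

*Proof.* Such a cycle holds the other payoff types fixed and alternates between kinds (a) and (b). It therefore yields a cycle of base $i$-links.

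For $i=2$ or $i=3$, this cycle visits every register at a fixed position $k$. That requires $E_k=\mathbb Z_d$ or $E_k=\emptyset$, respectively, and neither occurs.

For $i=1$, the register $s$ is fixed. The cycle must use (L2), so $s=[j]$ for some $j$. It must then traverse a whole block. But no 1-link leaves the position of $\mathrm{move}([j],0)$ at register $[j]$. ∎

**Lemma 3.** *In $\mathcal E(\mathcal A,r)$, the unique efficient alternative at $\theta$ is $a_\theta$.*

*Proof.* Let $W(\theta')=\sum_iv_i(a_{\theta'};\theta_i)$. We have $W(\theta)=\sum_ih_i(\theta)>0$, so $a_\theta$ is better than $\phi$. Fix $\theta'\ne\theta$, and let $J=\{i:\theta_i\ne\theta_i'\}$.

**Case 1: $G_i(\theta_i,\theta')=-M$ for some $i$.** Gains are at most 1, so $W(\theta')\le3\bar h+2-M=0<W(\theta)$.

In the remaining cases, each $i\in J$ has an $i$-link from $(\theta_i,\theta'_{-i})$ to $\theta'$.

**Case 2: $J=\{i\}$.** There is an $i$-link from $\theta$ to $\theta'$, so both profiles contain at most one relay. At such profiles,
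$$\sum_{j\ne i}h_j=2(L+2d+1)+H_i.$$
Hence, by (3),
$$W(\theta)-W(\theta')=H_i(\theta)-H_i(\theta')-G_i(\theta_i,\theta')\ge2-1>0.$$

**Case 3: $|J|\ge2$.** An $i$-link into $\theta'$ requires both entries of $\theta'_{-i}$ to be regular. Two individuals have such links, so all entries of $\theta'$ are regular. The links are therefore of kind (b). Thus all $G_i(\theta_i,\theta')$ vanish, and $\theta$ contains at least two relays. Each $(\theta_i,\theta'_{-i})$ contains at most one relay. Consequently, $W(\theta')<3\bar h=W(\theta)$. ∎

## B Proof of Proposition 1 and Theorem 1

### B.1 Proof of Proposition 1 and statement (i)

**Step 1: properties of $z_1$.** The backward recursion has four properties.

1. If $k'$ follows $k$ in a block and $k$ does not clear $s$, then $z_1^{k,\xi}(s)=z_1^{k',\xi}(s)$.
2. If $k$ is last in a block, then $z_1^{k,\xi}([j])=\xi(j)$.
3. If $k$ is first in block $\sigma$, then $z_1^{k,\xi}([j])=(P_\sigma\xi)(j)$.
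4. For every $k$, we have $\sum_sD_k(s)z_1^{k,\xi}(s)=0$.

Properties 1 and 2 hold because processing an instruction alters only the registers it clears, and the last instruction clears a buffer register.

For property 3, processing the last $N$ instructions writes $\xi(j)$ into each $[j]'$. These entries are never altered again. Processing group $j$ writes $\xi(\delta^1_\sigma j)$ into register 3 and $\xi(\delta^0_\sigma j)$ into register 1. It then writes their average into registers 0 and 2, and finally into $[j]$. No other group alters $[j]$.

Property 4 is immediate for a move or a pair. A split is processed just after a pair, so $z(0)=z(2)$ at that point, as required.

**Step 2: the transfers are well defined and satisfy the axioms.** By (2) and property 4,
$$\sum_{s\in E_k}\big(z_1(s+1)-z_1(s)\big)=\sum_sD_k(s)z_1(s)=0.$$
The increments of $z_1$ sum to zero over $\mathbb Z_d$, so they also sum to zero over the complement of $E_k$. Hence (4) is consistent. It gives
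$$z_2(s+1)=z_2(s)\ \text{ if }s\in E_k,\qquad z_3(s-1)=z_3(s)\ \text{ if }s-1\notin E_k. \tag{6}$$

The transfers sum to zero, and each has absolute value at most $2d+1$. Since $v_i(a_\theta;\theta_i)=h_i(\theta)\ge2d+1$, the outcome is individually rational. It is efficient by Lemma 3.

**Step 3: individuals 2 and 3.** Fix the others' messages. By (3), a misreport changes $i$'s utility by $G_i$ plus the change in her transfer.

If the misreport is not a link, this sum is negative because $M>2(2d+1)$. A link of kind (b) has gain zero and leaves the base profile unchanged. A link of kind (a) has gain zero and, by (6), leaves her transfer unchanged. Truthful reporting is therefore dominant.

**Step 4: individual 1.** Assume that no word has positive value, so that $r\in\Xi$. Fix her payoff type $\theta_1$ and a message $(\theta_1',\xi')$ with $\theta_1'\ne\theta_1$. Let $k$ and $k'$ be the positions in $\theta_1$ and $\theta_1'$. We find a single $\xi\in\Xi$ such that
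$$z_1^{k,\xi}(s)\ \ge\ G_1\big(\theta_1,(\theta_1',\theta_{-1})\big)+z_1^{k',\xi'}(s) \tag{7}$$
for every $\theta_{-1}$, where $s$ is the register determined by $\theta_{-1}$. Wherever the misreport is not a link, (7) holds for any $\xi$ by the choice of $M$. It remains to consider links.

*Case 1: $k$ is last in its block and $k'$ is first in block $\sigma$.* Any link comes from (L2), so $s=[j]$ for some $j$.

If $\sigma\in\Sigma$, choose $\xi=P_\sigma\xi'\in\Xi$. Properties 2 and 3 give equality in (7).

If $\sigma=\#$, choose $\xi=r$. The left side of (7) is $r(j)$, and the right side is $r(j)+\xi'(1)$. The definition of $\Xi$, applied to the empty word, gives $\xi'(1)\le0$.

*Case 2: all other pairs $k,k'$.* Choose $\xi=\xi'$. Any link has gain zero. Either it is of kind (b), so that $k'=k$, or it comes from (L1), so that property 1 applies. In both situations, (7) holds with equality.

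Thus, for every message, some truthful message is at least as good against all reports of the others. Transfers are continuous in $\xi$ and $\Xi$ is compact. Individual 1 therefore has a truthful best response to every belief. This proves Proposition 1.

**Step 5: implementation.** On any type space, let individuals 2 and 3 report truthfully. Let each type of individual 1 send a truthful best response to her belief about $(\theta_2,\theta_3)$. These strategies form an equilibrium. The induced $f$ therefore satisfies (1), and $f(t)\in F^{BR}(\hat\theta(t))\subseteq F^B(\hat\theta(t))$ for all $t$. ∎

Step 5 also covers uncountable measurable type spaces, including the universal one. Individual 1 can choose the lexicographically smallest optimal $\xi$, which is a Borel function of her belief about $(\theta_2,\theta_3)$.

### B.2 Proof of statement (ii)

Let $w=\sigma_1\cdots\sigma_m$ have positive value. Concatenate the blocks $\sigma_1,\dots,\sigma_m,\#$. Write the resulting positions as $k_1,\dots,k_\ell$, where $\ell=6N(m+1)$.

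**Step 1: a cycle of distributions.** Let $q_0=\mathbf 1_{[1]}$, and define
$$q_l=q_{l-1}-\kappa_lD_{k_l}. \tag{8}$$
Here $\kappa_l=q_{l-1}(b)$ for $\mathrm{move}(b,b')$, $\kappa_l=\frac12q_{l-1}(0)$ for a split, and $\kappa_l=q_{l-1}(0)$ for a pair.

Suppose that a block $\sigma$ starts with a probability distribution on the main registers. Group $j$ takes the mass at $[j]$ to register 0 and divides it equally between 0 and 2. It carries the halves to 1 and 3, and adds them to $[\delta^0_\sigma j]'$ and $[\delta^1_\sigma j]'$. The work registers are then empty again. The final $N$ moves return all mass to the main registers.

It follows that each $q_l$ is a probability distribution that vanishes on the registers cleared by $k_l$, and that $\kappa_l\ge0$. At the end of each block, $q_l$ is the distribution of the automaton's state, placed on the main registers. In particular, $q_\ell=q_0$, so we may read $l$ modulo $\ell$.

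Whenever $q_l(s)>0$, there is thus a base 1-link from $k_l$ to $k_{l+1}$ at register $s$. Its expected gain under $q_l$ is $\operatorname{val}(w)$ when $k_{l+1}$ begins the reset block. It is zero for every other $l$.

**Step 2: weights.** Let $Z_1=\mathbb Z_\ell$ and $Z_2=Z_3=\mathbb Z_d$. For $e=(l,e_2,e_3)\in Z_1\times Z_2\times Z_3$ and $s=e_2-e_3$, put
$$\omega_1(e)=q_l(s),\qquad \omega_2(e)=\kappa_l\mathbf 1[s\in E_{k_l}],\qquad \omega_3(e)=\kappa_l\mathbf 1[s-1\notin E_{k_l}].$$
Write $e\pm1_i$ for $e$ with coordinate $i$ changed by $\pm1$. Then
$$\omega_i(e)-\omega_i(e-1_i)=-\kappa_lD_{k_l}(s)\qquad\text{for }i=1,2,3. \tag{9}$$
For $i=1$, this is (8). For $i=2$, the register of $e-1_2$ is $s-1$, and (2) applies. For $i=3$, the register of $e-1_3$ is $s+1$. The difference is then $\kappa_l(\mathbf 1[s-1\notin E_{k_l}]-\mathbf 1[s\notin E_{k_l}])$, and (2) applies again.

**Step 3: the type space.** Let $T_i=Z_i\times\{0,1\}$. Type $(l,b)$ of individual 1 has payoff type $(k_l,b)$. For $i=2,3$, the map $\hat\theta_i$ is the identity. Define a permutation $\tau_i$ of $T_i$ by
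$$\tau_i(e_i,0)=(e_i+1,1),\qquad \tau_i(e_i,1)=(e_i,0).$$

Identify each $e$ with the type profile whose second components are all zero. Give weight $\mu_i(t)=\omega_i(e)$ to two profiles $t$: the profile $e$, and the profile obtained from $e$ by applying $\tau_i$ to coordinate $i$. Set $\mu_i=0$ at all remaining profiles. Choose
$$0<\eta<\frac{d\operatorname{val}(w)}{3M|T|},$$
and let $\pi_i(t_{-i}\mid t_i)$ be proportional to $\mu_i(t)+\eta$. All beliefs have full support.

Let
$$\gamma_i(t)=G_i\big(\hat\theta_i(t_i),\hat\theta(\tau_it_i,t_{-i})\big).$$
By Step 1 and (L3)–(L4), reporting $\tau_it_i$ is a link whenever $\mu_i(t)>0$. Each register arises from exactly $d$ pairs $(e_2,e_3)$. Therefore,
$$\sum_i\sum_t\big(\mu_i(t)+\eta\big)\gamma_i(t)\ \ge\ d\operatorname{val}(w)-3\eta M|T|\ >\ 0. \tag{10}$$

**Step 4: the contradiction.** Suppose that $F^B$ is implementable on this type space, with transfers $p$. By Lemma 3, the alternative chosen at $t$ is $a_{\hat\theta(t)}$.

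Take the constraint that $t_i$ does not gain by reporting $\tau_it_i$, and multiply it by the normalizing constant of her belief. Summing over $i$ and $t_i$ and using (3), we obtain
$$\sum_i\sum_t\big(\mu_i(t)+\eta\big)\big[p_i(t)-p_i(\tau_it_i,t_{-i})\big]\ \ge\ \sum_i\sum_t\big(\mu_i(t)+\eta\big)\gamma_i(t). \tag{11}$$

On the left, the terms in $\eta$ cancel because $\tau_i$ is a permutation. The two terms with weight $\omega_i(e)$ sum to $\omega_i(e)[p_i(e)-p_i(e+1_i)]$. By (9) and budget balance, the left side of (11) therefore equals
$$\sum_i\sum_ep_i(e)\big[\omega_i(e)-\omega_i(e-1_i)\big]=-\sum_e\kappa_lD_{k_l}(s)\sum_ip_i(e)=0.$$
This contradicts (10). Since $F^{BR}\subseteq F^B$, neither rule is implementable on $T$. ∎

### B.3 Proof of statement (iii)

Fix the automaton of Lemma 1. The sets $A$ and $\Theta_i$, the links, and the numbers $h_i$ and $M$ do not depend on $r$. The valuations (3) are rational and computable from $r$, and Lemma 3 gives a unique efficient alternative at every profile.

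By (i) and (ii), each of the two rules is robustly implementable exactly when no word has positive value. An algorithm for either rule would therefore contradict Lemma 1. ∎

## C Proof of Proposition 2 and Theorem 2

### C.1 Proof of Proposition 2

**Step 1: truthful messages are nearly as good.** Fix $\theta_i$ and a message $m_i$. Let $m_i^*$ consist of $\theta_i$ followed by the first $K-1$ entries of $m_i$. Fix chains $c_{-i}$ for the others, and put
$$\theta=(\theta_i,\vartheta_{-i}(c_{-i})),\qquad U(c_i)=u_i(y(c_i,c_{-i});\theta).$$
For $k<K$, the chain $m_i^*|(k+1)$ has head $\theta_i$ and tail $m_i|k$. Hence (5) gives
$$U(m_i^*|(k+1))\ge U(m_i|k)-\varepsilon_K.$$
Also, $U(m_i^*|1)\ge U(m_i|K)-R$. Average these $K$ inequalities, and then average over the truncations $c_{-i}$ of a message profile $m_{-i}$. For every $m_{-i}$, with $\theta=(\theta_i,\vartheta_{-i}(m_{-i}))$, this yields
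$$u_i\big(g(m_i^*,m_{-i});\theta\big)\ge u_i\big(g(m_i,m_{-i});\theta\big)-\varepsilon_K-R/K. \tag{12}$$

**Step 2: equilibrium.** Given a type space, treat each type as a player who may use only truthful messages. The set of mixed strategy profiles is a finite or countable product of simplices. Each payoff is affine in the player's own strategy and, by dominated convergence, continuous in the product topology. The Kakutani–Fan–Glicksberg fixed-point theorem gives an equilibrium of this restricted game.

No type gains from another truthful message. By (12), no type gains more than $\varepsilon_K+R/K$ from any message. ∎

### C.2 Proof of Theorem 2

**Upper bound.** Let $f(t)$ be the expected outcome under the strategies of Proposition 2. By convexity, $f(t)\in F(\hat\theta(t))$. Imitating another type is a deviation in $\Gamma^K$. Thus
$$\varepsilon(T)\le\varepsilon_K+R/K \tag{13}$$
for every finite or countable $T$.

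**Lower bound.** We may assume that $\varepsilon_K>0$. Let $V_{i,c}(y)$ denote the left side of (5). Then $\varepsilon_K=\min_y\max_{i,c}V_{i,c}(y)$, where $y$ ranges over the compact convex set $\prod_cF(\vartheta(c))$.

Each $V_{i,c}$ is affine. By the minimax theorem, there is a probability distribution $\lambda$ over the constraints $(i,c)$ such that
$$\sum_{i,c}\lambda(i,c)V_{i,c}(y)\ge\varepsilon_K\qquad\text{for every such }y. \tag{14}$$

Let $T_i=C_i^K$ and $\hat\theta_i=\vartheta_i$. Let $\pi_i(c_{-i}\mid c_i)$ be proportional to $\lambda(i,c)$ when these weights have a positive sum, and arbitrary otherwise. Take a function $f$ attaining $\varepsilon(T)$.

For $y=f$, the left side of (14) is an average of the interim gains that types $c_i$ obtain by reporting $c_i^-$. Each such gain is at most $\varepsilon(T)$. Hence $\varepsilon_K\le\varepsilon(T)\le\varepsilon^*$, which completes the proof of (i).

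For (ii), robust implementability means that $\varepsilon^*=0$. By (i), this holds exactly when every $\varepsilon_K$ is zero. In that case, (13) gives $\varepsilon(T)=0$ for countable $T$ as well. ∎

## D Proof of Corollaries 1 and 2

We use the decidability of the first-order theory of the real numbers (Tarski, 1951).

**Corollary 1(i).** Fix finite sets $T_i$ and maps $\hat\theta_i$. The statement that the rule is implementable for all beliefs on these sets is a first-order sentence with rational coefficients. A computable bound on the number of types would leave finitely many such sentences to check. This would contradict Theorem 1(iii). ∎

**Corollary 1(ii).** A finite belief-free mechanism for $F^B$ makes $F^B$ robustly implementable. To see this, take a mixed equilibrium of the game restricted to truthful messages, as in Appendix C.1. Since the mechanism is belief-free, this is also an equilibrium of the unrestricted game. Its expected outcomes lie in the convex sets $F^B(\theta)$.

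For given finite sets $S_i$ and maps $\vartheta_i$, the existence of a belief-free mechanism for $F^B$ is again a first-order sentence. Fix the automaton of Lemma 1. Suppose that $\mathcal E(\mathcal A,r)$ had such a finite mechanism for every rational $r$ with no word of positive value. We could then search in parallel for a finite mechanism and for a word of positive value. By Theorem 1(ii), exactly one search would succeed, contradicting Lemma 1.

Hence some $r$ admits neither a word of positive value nor a finite belief-free mechanism for $F^B$. For this $r$, Proposition 1 provides a belief-free mechanism for $F^{BR}$. ∎

**Corollary 2.** The sets $F^{BR}(\theta)$ are rational polytopes. They are nonempty because the maximal total valuation is nonnegative and can be shared equally. Thus $R$ and each $\varepsilon_K$ can be computed by linear programming, and Theorem 2(i) gives $\varepsilon^*$ to within $R/K$. The remaining statements follow from Theorem 1(iii). ∎
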